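# Perfect Spin Filtering and the Magnetoconductance of Directed Paths

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

- A. Introduction
- B. Directed Paths with Spin–Orbit Scattering
- C. Magnetoconductance and Polarization
- D. Sums of Isotropic Vectors
- E. The Response to a Single Junction
- F. Flux Through a Plaquette
- G. Competing Paths
- H. The Density of Junctions
- I. Saturation in Two Dimensions
- References

## A. Introduction

An electron tunneling through a disordered insulator explores many paths, and its amplitude is the sum of their contributions. Deep in the localized phase only directed paths matter, and a magnetic field acts by changing their relative phases [1]. With spin–orbit (SO) scattering each path also rotates the spin, so the amplitude is a $2\times2$ matrix $J$. By how much can a field then change the tunneling probability?

Section M of Kardar's lectures [2], which follows Medina and Kardar [3], addresses this question by simulations and a replica argument. On the square lattice the localization length appears to be unaffected by the field, as was known for wires [4]. The log–magnetoconductance (MC) is positive and saturates at about $0.25$.

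The available analytical value is different. Treating the entries of $J$ as independent Gaussians gives $5/6-\ln2\approx0.14$. This is the prediction of the random matrix theory of Meir and Entin-Wohlman [5], and of the independent path approximation [6]. Medina, Kardar and Rangel [7] argued that this approximation is exact for strong SO scattering.

Here we determine the saturation value for the model of refs. [2,3], and find that it is neither of these numbers. There are two results.

- **In every dimension**, the MC is the average of an explicit function of the spin polarization produced by $J$. It lies between $0$ and $1-\ln 2$ at all distances and fields. The localization length is therefore exactly independent of the field.
- **In two dimensions**, any uniform flux that is not a multiple of half a flux quantum per plaquette makes $J$ asymptotically rank one. The insulator becomes a perfect spin filter, and the MC converges to
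$$1-\ln2=0.3068\ldots$$

Spin filtering by flux and SO coupling is known in specially tuned interferometers [8]. In the present case it arises from disorder, without tuning.

The first result follows quickly from rotational invariance (sec. C). The idea of the second is as follows. The logarithms of the transmissions for two incoming spins can differ only by an amount of order one. If $J$ kept rank two, the two spins would feel different noise wherever paths meet. In two dimensions these differences would add up to a variance proportional to $\sum_t1/t$, which diverges. Bounding a variance from below in this way is a device of Wehr and Aizenman and of Newman and Piza [9]. Sections D to I carry out the argument.

## B. Directed Paths with Spin–Orbit Scattering

Each directed bond $b=(y,x)$ carries the matrix
$$T_b=\tau_b\,e^{iA_b}U_b .$$
Here $\tau_b\ne0$ is a real amplitude, $A_b$ is the line integral of the gauge field, and the $U_b$ are independent Haar elements of $SU(2)$. The sum over paths from the origin obeys
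$$J(x)=\sum_{b=(y,x)}T_bJ(y),\qquad J(0)=1. \tag{B.1}$$
The model of refs. [2,3] has $\tau_b=1$. Its random signs are absorbed in $U_b$, since $-1\in SU(2)$.

Write $J=J(z)$ for the end point $z$, and let $\lambda_+\ge\lambda_-$ be the eigenvalues of $J^\dagger J$. We set
$$I=\tfrac12\operatorname{tr}J^\dagger J,\qquad P=\frac{\lambda_+-\lambda_-}{\lambda_++\lambda_-},\qquad MC=\overline{\ln I_B}-\overline{\ln I_0}. \tag{B.2}$$
The subscripts $B$ and $0$ refer to the given phases and to $A_b\equiv0$. The quantity $P$ is the polarization of the outgoing electron when the incoming one is unpolarized. Disorder averages are denoted by a bar or by $E$.

**Theorem 1.** *Consider any finite directed graph without cycles, in which all sites can be reached from the origin. The amplitudes and phases are arbitrary.*

**(a)** *For each spinor $\chi$, the joint law of the spinors $J(x)\chi$ does not depend on the phases.*

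**(b)** *$I_0$ has the law of $I_B(1+Pu)$, where $u$ is uniform on $[-1,1]$ and independent of the disorder. Consequently*
$$MC=\overline{\mathcal M(P)},\qquad \mathcal M(P)=\sum_{k\ge1}\frac{P^{2k}}{2k(2k+1)},\qquad 0\le MC\le1-\ln2 . \tag{B.3}$$

**(c)** *For real $k\ge1$, $\;1\le\overline{I_0^k}\big/\overline{I_B^k}\le2^k/(k+1)$.*

**Theorem 2.** *On the square lattice with $\tau_b=1$, let $z=(\lfloor n\nu_1\rfloor,\lfloor n\nu_2\rfloor)$ for fixed $\nu_1,\nu_2>0$. Suppose that the phase $\Phi$ around every plaquette satisfies $|\sin\Phi|\ge s_0>0$. Then, as $n\to\infty$,*
$$P\to1\ \text{ in probability},\qquad MC\to1-\ln2 .$$

For a uniform field $\Phi=2\pi\phi/\phi_0$, where $\phi$ is the flux per plaquette. The excluded values $\phi\in\frac12\phi_0\mathbb Z$ are genuine exceptions. There the phases are gauge equivalent to signs, and $MC=0$.

We use the following conventions.

- The quaternions $\mathbb H\cong\mathbb R^4$ are the real multiples of $SU(2)$ matrices, with $SU(2)$ as the unit sphere. For a spinor $\psi\neq0$, the map $q\mapsto q\psi$ takes $\mathbb H$ onto $\mathbb C^2$, and $|q\psi|=|q||\psi|$.
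- For matrices, $\|M\|^2=\operatorname{tr}M^\dagger M$.
- $d\chi$ is the uniform probability measure on unit spinors.
- Positive constants $c,C$ may depend on $\nu$ and $s_0$, and change from line to line.

## C. Magnetoconductance and Polarization

**Proof of Theorem 1.**

**(a)** Reveal the sites in an order compatible with the bonds. Given the earlier spinors, the terms $T_bJ(y)\chi$ in eq. (B.1) are independent. Each is uniform on a sphere of radius $|\tau_b||J(y)\chi|$ in $\mathbb C^2$. The phases do not enter this description.

**(b)** At zero field $J$ is a quaternion, so $I_0=|J\chi|^2$ for every unit $\chi$. By (a), $|J\chi|^2$ has this same law in a field, for every $\chi$. We may therefore choose $\chi$ uniformly at random. Its squared overlap with the top eigenvector of $J^\dagger J$ is then uniform on $[0,1]$, which gives
$$|J\chi|^2=I_B(1+Pu). \tag{C.1}$$
The logarithms are integrable, by Lemma 1 below and induction on the sites. Averaging $-\ln(1+Pu)$ over $u$ gives $\mathcal M(P)$. This function increases from $0$ to $\mathcal M(1)=1-\ln2$.

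**(c)** The average of $(1+Pu)^k$ over $u$ increases from $1$ at $P=0$ to $2^k/(k+1)$ at $P=1$. ∎

Thus $\ln I_B$ and $\ln I_0$ can be coupled so that their difference is of order one. The field changes neither the localization length, nor the growth rates of the moments, nor any fluctuations that diverge with distance.

A Gaussian $J$ has polarization density $3P^2$, and eq. (B.3) then returns $5/6-\ln2$. The saturation value is therefore decided by the limiting law of $P$.

## D. Sums of Isotropic Vectors

**Lemma 1.** *Let $X=\sum_br_b\theta_b$, where the $\theta_b$ are independent and each is uniform on the unit sphere or the unit ball of $\mathbb R^4$. Put $a^2=\sum_br_b^2$. Then*
$$\operatorname{Prob}(|X|\le\epsilon a)\le C\epsilon^3 .$$

**Proof.** If some $r_b^2\ge a^2/4$, condition on the other terms, and the bound is immediate.

Otherwise, note that the characteristic function of $\theta_b$ is bounded in modulus by $(1+ck^2)^{-3/4}$. The inequality $1+\lambda s\ge(1+s)^\lambda$, with $\lambda=4r_b^2/a^2\le1$, bounds the characteristic function of $X$ by $(1+ca^2k^2/4)^{-3}$. This is integrable in $\mathbb R^4$, so $X$ has density at most $Ca^{-4}$. ∎

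Together with $E|X|^2\le a^2$, the lemma gives
$$E|X|^{-p}\le C_pa^{-p}\ \ (0<p<3),\qquad E|X|^{-2}\ge a^{-2},\qquad E\,e^{|\ln(|X|^2/a^2)|}\le C. \tag{D.1}$$
For a complex coordinate $X_1$ of $X\in\mathbb C^2$, the ratio $|X_1|^2/|X|^2$ is uniform on $[0,1]$ and independent of $|X|$. Hence also $E|X_1|^{-3/2}\le Ca^{-3/2}$.

From now on we work in the setting of Theorem 2. The *level* of a site is $|x|=x_1+x_2$, and *layer* $t$ consists of the bonds from level $t-1$ to level $t$. We let $\mathcal F_t$ be generated by the first $t$ layers, and put $n_0=\lfloor\frac12\min(z_1,z_2)\rfloor$.

Let $V(x)$ be the sum over paths from $x$ to $z$. Fix a unit outgoing spinor $\eta$ and set
$$v(x)=|\eta^\dagger V(x)|.$$
By Theorem 1(a) on the reversed lattice, the $v(x)$ have the joint law of the moduli of the zero–field quaternions $V(x)$. None of the estimates below depends on $\eta$.

**Lemma 2.** *There are $c_1>0$ and a sequence $\epsilon_n\to0$, with $\epsilon_n\ge n^{-1/2}$, such that with probability tending to one*
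$$\ln v(x)^2\le\ln v(0)^2-c_1|x|+\epsilon_nn\qquad\text{for all }|x|\le n_0 .$$

**Proof.** We may work at zero field. Let $G(y)=E\ln|J(y)|^2$, and note that $v(x)$ has the law of $|J(z-x)|$.

**(a)** Decompose $J(y+y')$ according to the site visited at level $|y|$. Multiply the bonds leaving each such site on the right by a common Haar matrix, chosen independently for each site. This shows that, given their moduli, the terms have independent uniform directions.

The function $\ln|\cdot|^2$ is subharmonic in $\mathbb R^4$. So the average logarithm of the sum is at least that of the term passing through $y$, and
$$G(y+y')\ge G(y)+G(y').$$
We also have $0\le G(y)\le|y|\ln2$. By the standard superadditive argument, $f(y)=\lim_kG(ky)/k$ extends to a concave function on the open quadrant. It is homogeneous of degree one and nondecreasing in each coordinate, with $G\le f$ and $G(z)=f(z)-o(n)$.

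**(b)** Each of the $L+1$ paths to $(L,1)$ has its own vertical bond. Eq. (D.1) therefore gives $G(L,1)\ge\ln(L+1)-C$. Hence $f(\nu+Le_i)>f(\nu)$ for some $L$ and both $i=1,2$.

Concavity then gives $f(z)-f(z-x_ie_i)\ge cx_i$ for large $n$. Choosing $i$ with $x_i\ge|x|/2$, we obtain
$$G(z-x)\le f(z)-c_1|x|\qquad(|x|\le n_0).$$

**(c)** Given all layers but one, $J(y)$ is a sum of the kind in Lemma 1, with $a$ independent of that layer. By eq. (D.1), the martingale increments $d_t$ of $\ln|J(y)|^2$ obey $E[e^{|d_t|}\mid\mathcal F_{t-1}]\le C$. Therefore
$$E[e^{\lambda d_t}\mid\mathcal F_{t-1}]\le e^{C\lambda^2}\qquad(|\lambda|\le\tfrac12).$$
Taking $\lambda=\pm1/(2\sqrt{|z|})$ shows that a deviation from $G(y)$ larger than $\sqrt n\ln^2n$ is less likely than any inverse power of $n$. A union bound over $x$, together with (a) and (b), completes the proof. ∎

## E. The Response to a Single Junction

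Let $t\le n_0$. Every path crosses layer $t$ once, so
$$J=\sum_{(y,x)\in\text{layer }t}V(x)T_{(y,x)}J(y).$$
The corresponding incoherent sum is
$$\rho_t=\sum_{(y,x)\in\text{layer }t}v(x)^2J(y)^\dagger J(y),\qquad S_t=\operatorname{tr}\rho_t . \tag{E.1}$$
Both quantities are independent of layer $t$. Let $\chi$ be the top eigenvector of $\rho_t$. Given the other layers, $\eta^\dagger J\chi$ is distributed as one complex coordinate of an isotropic sum with $a^2\ge S_t/2$. Hence
$$E\big[(S_t/|\eta^\dagger J|^2)^{3/4}\ \big|\ \text{all layers but }t\big]\le C. \tag{E.2}$$

A *junction* is a site $x$ with two incoming bonds, $b=(y,x)$ and $b'=(y',x)$. At a junction of level $t$ we define
$$M_x=e^{iA_b}J(y),\qquad M'_x=e^{iA_{b'}}J(y'),\qquad Q_x=U_{b'}^{-1}U_b,$$
so that $J(x)=U_{b'}(Q_xM_x+M'_x)$. Its weight is
$$\kappa_x=\frac{v(x)^2\|M_x\|\|M'_x\|}{S_t},\qquad \kappa(t)=\sum_{|x|=t}\kappa_x\le1 .$$

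For a pair of matrices $M,M'$, define the quaternion $w(\chi)$ by
$$q\cdot w(\chi)=\operatorname{Re}\,(M'\chi)^\dagger qM\chi\qquad(q\in\mathbb H).$$
If $M'\chi=q_0M\chi$, then $w=|M\chi|^2q_0$. In particular $|w|=|M\chi||M'\chi|$. We write $w_x$ for the pair $M_x,M'_x$.

The *response* of the junction is
$$g_x(\chi)=E\big[Q_x\ln|J\chi|^2\ \big|\ \mathcal F_{t-1}\big]\in\mathbb H .$$
It does not depend on the normalization of $\chi$.

**Lemma 3.** *We have*
$$g_x(\chi)=\tfrac14\,w_x(\chi)\,E\big[v(x)^2\psi_x(\chi)\mid\mathcal F_{t-1}\big], \tag{E.3}$$
*where*
$$\psi_x(\chi)=E_q\Big|\sum_{b=(y,x')\in\text{layer }t}v(x')\,q_bJ(y)\chi\Big|^{-2}. \tag{E.4}$$
*The auxiliary quaternions $q_b$ are independent. They are uniform on the unit ball for the two bonds entering $x$, and on the unit sphere for all other bonds.*

**Proof.** By the induction in Theorem 1(a), the law of $|J\chi|$ given $\mathcal F_t$ is unchanged if all later phases are set to zero. As in Lemma 2(a), it is then the law of
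$$\Big|\sum_{|x'|=t}v(x')\,|J(x')\chi|\,\theta_{x'}\Big|,$$
with independent uniform unit vectors $\theta_{x'}$. This depends on $Q_x$ only through $Q_x\cdot w_x$, so $g_x$ is parallel to $w_x$.

The component of $g_x$ along $w_x$ is the average of $\theta\cdot\theta'\,\ln|r\theta+r'\theta'+Y|^2$. Here $r=v(x)|M_x\chi|$, $r'=v(x)|M'_x\chi|$, and $Y$ is the isotropic sum over the other bonds.

By the divergence theorem, the average of $\theta_iF(\theta)$ over the unit sphere is $\frac14$ of the average of $\partial_iF$ over the ball. Apply this to $\theta$ and to $\theta'$, and use $\nabla^2\ln|X|^2=4/|X|^2$ in $\mathbb R^4$. The result is eq. (E.3). ∎

From eq. (D.1),
$$\frac{1}{\chi^\dagger\rho_t\chi}\le\psi_x(\chi)\le\frac{C}{\chi^\dagger\rho_t\chi}. \tag{E.5}$$
Since $\sum_xv(x)^2|M_x\chi||M'_x\chi|\le\chi^\dagger\rho_t\chi$, it follows that $\sum_{|x|=t}|g_x(\chi)|\le C$.

We now show that the response is almost independent of the incoming spin. Put
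$$g_x^*=\int d\chi\,g_x(\chi),\qquad D_t=E\sum_{|x|=t}\int d\chi\,|g_x(\chi)-g_x^*|\le C .$$
By eq. (C.1), the function
$$F_\chi=\ln|J\chi|^2-\int d\chi'\ln|J\chi'|^2$$
satisfies $\int d\chi\,F_\chi^2\le C$ in every sample. Also $E[Q_xF_\chi\mid\mathcal F_{t-1}]=g_x(\chi)-g_x^*$.

The four components of $Q_x$ have conditional mean zero and variance $\frac14$. They remain orthogonal, within a junction and between junctions, after multiplication by functions of the earlier layers. Bessel's inequality therefore gives
$$\sum_{t\le n_0}\sum_{|x|=t}E\int d\chi\,|g_x(\chi)-g_x^*|^2\le C .$$
There are fewer than $t$ junctions at level $t$; this is where two dimensions is essential. By Cauchy–Schwarz,
$$\sum_{t\le n_0}\frac{D_t^2}{t}\le C. \tag{E.6}$$

Fix an integer $K\ge\max(2,6/c_1)$. Consider the blocks $T<t\le KT$, where $T=\lfloor\sqrt{\epsilon_n}\,n\rfloor K^j$ for $j=0,1,\dots$, subject to $KT<n_0$. Their number tends to infinity. By eq. (E.6) we can choose one block for each $n$ such that
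$$\operatorname{Av}\,(D_t+D_{t+1})\to0,\qquad \epsilon_nn=o(T). \tag{E.7}$$
From here on, $\operatorname{Av}$ denotes the average over $t$ in this block.

## F. Flux Through a Plaquette

Regard the $2\times2$ matrices as $\mathbb R^8$, and define
$$\vartheta(M,M')=\frac{\operatorname{dist}(M',\mathbb HM)}{\|M'\|},\qquad W(M,M')=\|M\|\|M'\|\,\vartheta(M,M'),\qquad\delta(M)=\frac{2|\det M|}{\|M\|^2}.$$
All unit vectors of $\mathbb HM'$ are equally far from $\mathbb HM$. So $\vartheta$ is the operator norm of the difference between the orthogonal projections on these two 4–planes. It is therefore symmetric and obeys the triangle inequality. It is also unchanged when both arguments are multiplied by the same phase.

**Lemma 4.**

**(a)** $\vartheta(M,e^{i\Phi}M)=|\sin\Phi|\,\delta(M)$.

**(b)** *For every unit quaternion $e$, $\ \int d\chi\,\operatorname{dist}(w(\chi),\mathbb Re)\ge c\,W(M,M')$.*

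**Proof.** **(a)** Take $\|M\|=1$ and write $MM^\dagger=\frac12(1+\vec p\cdot\vec\sigma)$, so that $|\vec p\,|^2=1-\delta^2$. The matrices $M$ and $i\sigma_jM$ form an orthonormal basis of $\mathbb HM$. The components of $e^{i\Phi}M$ along them are $\cos\Phi$ and $p_j\sin\Phi$, which gives the result.

**(b)** Replacing $M$ by $eM$ reduces the claim to $e=1$. The left side is then a seminorm in $M'$ that vanishes on $\mathbb RM$.

Suppose that it vanishes at $M'$. Then $M'\chi=\lambda(\chi)M\chi$ with $\lambda$ real, wherever $M\chi\ne0$. On this connected open set $\lambda$ is locally a ratio of complex linear forms. Being holomorphic and real, it is constant, so $M'\in\mathbb RM$.

By compactness, the left side is therefore at least $c\|M\|\operatorname{dist}(M',\mathbb RM)$, which is at least $cW$. ∎

Put $W_x=W(M_x,M'_x)$ at junctions, and $W_x=0$ on the axes. For unit $\chi$, eqs. (E.3) and (E.5) show that $g_x(\chi)$ is $w_x(\chi)$ times a scalar of size at least $\frac14E[v(x)^2/S_t\mid\mathcal F_{t-1}]$. Apply Lemma 4(b) with $e$ along $g_x^*$, or with any $e$ if $g_x^*=0$. This gives
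$$E\sum_{|x|=t}\frac{v(x)^2W_x}{S_t}\le CD_t. \tag{F.1}$$
So the two matrices arriving at an important junction nearly span the same quaternionic line. In a field, this can hold all around a plaquette only if they are nearly singular.

Call a junction *$\gamma$–polarized* if there is a unit spinor $k$ with
$$|M_xk|\le\gamma\|M_x\|,\qquad|M'_xk|\le\gamma\|M'_x\|.$$
This property is $\mathcal F_{t-1}$–measurable.

**Lemma 5.** *For each fixed $\gamma>0$,*
$$\operatorname{Av}\,E\sum_{\substack{|x|=t\\ x\text{ not }\gamma\text{–polarized}}}\kappa_x\to0 .$$

**Proof.** **(a)** Let $S^*$ be the sum of $\|J(y)\|^2v(u)^2$ over all two–step paths from a site $y$ at level $t-1$ to a site $u$ at level $t+1$. It is independent of layers $t$ and $t+1$. The triangle inequality gives $S_t\le2S^*$ and $S_{t+1}\le2S^*$.

Put $\hat v(x)^2=v(x+e_1)^2+v(x+e_2)^2$. Then $S_t/S^*$ is a weighted mean of the ratios $v(x)^2/\hat v(x)^2$, with weights independent of layer $t+1$. Jensen's inequality and eq. (D.1) give
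$$E[S^*/S_t]\le C. \tag{F.2}$$

**(b)** Consider the plaquette with corners $y$, $x=y+e_1$, $x'=y+e_2$ and $u=y+e_1+e_2$, where $|y|=t-1$. Condition on all bonds outside it, and consider the four events
$$\|J(x)\|\ge\|J(y)\|,\qquad\|J(x')\|\ge\|J(y)\|,\qquad v(x)\ge v(u),\qquad v(x')\ge v(u).$$
Each depends on a different one of the four bonds. Each has probability at least $\frac12$, by the symmetry $U\to-U$ and the parallelogram identity. All four therefore hold with probability at least $\frac1{16}$.

On this event,
$$\vartheta\big(e^{iA_{(y,x)}}J(y),J(x)\big)=\frac{W_x}{\|J(y)\|\|J(x)\|}\le\frac{W_x}{\|J(y)\|^2},$$
and likewise at $x'$. Moreover $\vartheta(M_u,M'_u)\le W_u/\|J(y)\|^2$.

The two routes from $y$ to $u$ differ by the phase $\Phi$. The triangle inequality and Lemma 4(a) thus give
$$2s_0|\det J(y)|\le W_x+W_{x'}+W_u .$$
Multiply by $v(u)^2/S^*$. The left side does not depend on the four bonds. Averaging, summing over $y$ and using eq. (F.1), we obtain
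$$E\sum_{|y|=t-1}\frac{|\det J(y)|\,v(y+e_1+e_2)^2}{S^*}\le C(D_t+D_{t+1}). \tag{F.3}$$

**(c)** The smaller singular value of $M$ is at most $\delta(M)\|M\|$. A junction is therefore $\gamma$–polarized if $\vartheta(M_x,M'_x)\le\gamma/2$ and one of its two matrices has $\delta\le\gamma/2$. Two kinds of junction remain.

Those with $\vartheta>\gamma/2$ have expected total weight at most $CD_t/\gamma$, by eq. (F.1).

For the others, both matrices have $\delta>\gamma/2$. Put $m_x=\min(\|M_x\|,\|M'_x\|)$. Since $v(x)^2\le2\hat v(x)^2$,
$$\frac\gamma4\,v(x)^2m_x^2\le2|\det J(x-e_1)|\,v(x+e_2)^2+2|\det J(x-e_2)|\,v(x+e_1)^2 .$$
Both terms on the right occur in eq. (F.3). By Cauchy–Schwarz, the total weight of these junctions is at most $(\sum v(x)^2m_x^2/S_t)^{1/2}$. By eqs. (F.2) and (F.3), and Cauchy–Schwarz again, its expectation is at most $C[(D_t+D_{t+1})/\gamma]^{1/2}$.

Eq. (E.7) completes the proof. ∎

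## G. Competing Paths

Lemma 5 does not yet imply that $J$ has rank one, since two groups of paths might each block a different spin. To exclude this, we send in a spin close to the one blocked at a junction $x$. Unless the competing paths block that spin too, the response of $x$ drops, in conflict with eq. (E.7).

Call $\rho_t$ *$\epsilon$–regular* if its smaller eigenvalue is at least $\epsilon S_t$.

**Lemma 6.** *For each fixed $\epsilon>0$, $\ \operatorname{Av}E\big[\kappa(t)\,\mathbf 1(\rho_t\text{ is }\epsilon\text{–regular})\big]\to0$.*

**Proof.** Fix a small $\beta\le\min(\frac14,\sqrt\epsilon)$ and an integer $N\geq1$. Put
$$R_j=\beta^{-2j}\quad(0\le j\le N),\qquad\gamma=\beta/(1+R_N).$$
All sums over $x$ in this proof run over the $\gamma$–polarized junctions at level $t$.

For each such junction choose $k$ measurably in $\mathcal F_{t-1}$. Let $k'$ be a unit spinor orthogonal to it, and set $\chi(\zeta)=k'+\zeta k$ for $\zeta\in\mathbb C$.

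Write $\langle\cdot\rangle_0$ for the area average over $|\zeta|\le1$. For $j\ge1$, write $\langle\cdot\rangle_j$ for the area average over $R_j/2\le|\zeta|\le R_j$. As a measure on spin directions, $\langle\cdot\rangle_j$ is bounded by $CR_j^2\,d\chi$.

**(a)** For $|\zeta|\le R_N$, the ratios $|M_x\chi(\zeta)|/\|M_x\|$ and $|M'_x\chi(\zeta)|/\|M'_x\|$ lie in $[1-\beta,1+\beta]$. Put $\Psi_x(\zeta)=S_t\psi_x(\chi(\zeta))$. By eq. (E.3), $4|g_x|$ equals $E[\kappa_x\Psi_x\mid\mathcal F_{t-1}]$ up to a factor between $(1-\beta)^2$ and $(1+\beta)^2$.

Using the definition of $D_t$ and the bound $\sum_x|g_x(\chi)|\le C$, we get for every $j$
$$E\sum_x\kappa_x\big(\langle\Psi_x\rangle_0-\langle\Psi_x\rangle_j\big)\le CR_N^2D_t+C\beta. \tag{G.1}$$

**(b)** We next bound the same quantity from below in each sample. Normalize $S_t=1$, so that by eq. (E.5) $\Psi_x$ is comparable to $1/\chi(\zeta)^\dagger\rho_t\chi(\zeta)$. In particular $\langle\Psi_x\rangle_0\ge c$.

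Let $k_0$ be the lower eigenvector of $\rho_t$. Let $\mathcal X_j$ be the set of spin directions for which the sine of the angle to $k_0$ is at most $\beta/R_j$. This set has measure $\beta^2/R_j^2$ and does not depend on $x$. Hence
$$\sum_x\kappa_x\langle\Psi_x\mathbf 1_{\mathcal X_j}\rangle_j\le CR_j^2\int_{\mathcal X_j}d\chi\,\frac{\sum_xv(x)^2|M_x\chi||M'_x\chi|}{\chi^\dagger\rho_t\chi}\le C\beta^2. \tag{G.2}$$
On the rest of the $j$th annulus, $\chi(\zeta)^\dagger\rho_t\chi(\zeta)\ge\beta^2/8$, so there $\Psi_x\le C\beta^{-2}$.

**(c)** Put $\mu=k^\dagger\rho_tk$. For each $j\ge1$ there are three cases.

- *$\sqrt\mu R_j\ge1/\beta$.* On the annulus, $|\rho_t^{1/2}\chi(\zeta)|\ge1/(2\beta)-1$. So $\Psi_x\le C\beta^2$ there.

- *$\sqrt\mu R_j\le\beta$.* For $|\zeta|\le R_j$, the vector in eq. (E.4) has the form $X+\zeta X'$, with $E_q|\zeta X'|^2\le\beta^2$. Also $\chi(\zeta)^\dagger\rho_t\chi(\zeta)\ge\frac14$. For $r,s>0$ we have
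$$|r^{-2}-s^{-2}|\le C|r-s|^{1/4}(r^{-9/4}+s^{-9/4}).$$
Hölder's inequality with exponents $8$ and $8/7$, and eq. (D.1) with $p=18/7$, then give $|\Psi_x(\zeta)-\Psi_x(0)|\le C\beta^{1/4}$. Hence $\langle\Psi_x\rangle_j\le\langle\Psi_x\rangle_0+C\beta^{1/4}$.

- *$\beta<\sqrt\mu R_j<1/\beta$.* This occurs for at most one $j$. Here we use the bound $C\beta^{-2}$ outside $\mathcal X_j$.

If $\rho_t$ is $\epsilon$–regular, then $\mu\ge\beta^2$, and every $j\ge1$ falls in the first case. Average over $j=1,\dots,N$ and combine with eqs. (G.1) and (G.2). The result is
$$c\,E\Big[\mathbf 1(\rho_t\text{ is }\epsilon\text{–regular})\sum_x\kappa_x\Big]\le CR_N^2D_t+C\beta^{1/4}+\frac{C}{\beta^2N}.$$

Now apply $\operatorname{Av}$ and let $n\to\infty$. The first term on the right vanishes by eq. (E.7), and the omitted junctions contribute nothing by Lemma 5. Finally let $N\to\infty$, and then $\beta\to0$. ∎

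## H. The Density of Junctions

Lemma 6 would be empty if $\kappa(t)$ were usually small, as it is for a path running along a lattice axis. But the amplitude can grow only where paths meet, and Lemma 2 forces it to grow.

**Lemma 7.** *For any sequence of events $\mathcal E$,*
$$\big(\operatorname{Av}E[\kappa(t)\mathbf 1_{\mathcal E}]\big)^{1/4}\ge c\operatorname{Prob}(\mathcal E)-o(1).$$

**Proof.** Put $\ell(x)=\ln\|J(x)\|^2$. Let $\Lambda(\ell)$ equal $0$ for $\ell\le3T$ and $1$ for $\ell\ge4T$, and be linear in between. Define the row vectors
$$Z=\eta^\dagger J,\qquad Y_t=\sum_{|x|=t}\Lambda(\ell(x))\,\eta^\dagger V(x)J(x),$$
and note that $|Z|=v(0)$.

**(a)** At level $T$ we have $\|J(x)\|^2\le2\cdot4^T\le e^{3T}$, so $Y_T=0$.

At level $KT$, only sites with $\|J(x)\|\le e^{2T}$ contribute to $Z-Y_{KT}$. With probability tending to one, Lemma 2 and eq. (E.7) give $v(x)\le|Z|e^{-3T+o(T)}$ at all sites of this level. Hence $|Z-Y_{KT}|=o(|Z|)$, and
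$$\sum_{T<t\le KT}\frac{|Y_t-Y_{t-1}|}{|Z|}\ge\frac12 \tag{H.1}$$
with probability tending to one.

**(b)** The increment is
$$Y_t-Y_{t-1}=\sum_{|x|=t}\eta^\dagger V(x)L_x,\qquad L_x=\sum_{b=(y,x)}\big[\Lambda(\ell(x))-\Lambda(\ell(y))\big]T_bJ(y).$$
On the axes $L_x=0$. At a junction, let $m\le m'$ be the norms of the two incoming matrices.

If $m\le m'/2$, then $|\ell(x)-\ln m'^2|\le4m/m'$. Therefore
$$T\|L_x\|\le Cm\big[1+\ln(m'/m)\big]\le C\sqrt{mm'}.$$

If $m>m'/2$, recall that $Q_xM_x$ is uniform on a three–sphere of radius $\|M_x\|$. So $\operatorname{Prob}(\|J(x)\|\le\epsilon m')\le C\epsilon^3$. The bound $T\|L_x\|\le C\sqrt{mm'}$ then holds in the $L^{12}$ norm over the two incoming bonds.

Given all layers but $t$, the $L_x$ are independent. They are also symmetric, since reversing the sign of both incoming bonds reverses $L_x$. The Khintchine and Minkowski inequalities bound the conditional $L^{12}$ norm of $Y_t-Y_{t-1}$ by $C\sqrt{\kappa(t)S_t}/T$.

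Combining this with eq. (E.2) by Hölder's inequality ($\frac1{12}+\frac23=\frac34$), we find
$$\frac{|Y_t-Y_{t-1}|}{|Z|}=\frac{\sqrt{\kappa(t)}}{T}\,\Xi_t,\qquad E\,\Xi_t^{4/3}\le C .$$

**(c)** Multiply eq. (H.1) by $\mathbf 1_{\mathcal E}$ and take expectations. Hölder's inequality gives
$$\tfrac12\operatorname{Prob}(\mathcal E)-o(1)\le C\operatorname{Av}\big(E[\kappa(t)^2\mathbf 1_{\mathcal E}]\big)^{1/4}.$$
Since $\kappa(t)\le1$ and the fourth root is concave, the lemma follows. ∎

## I. Saturation in Two Dimensions

**Proof of Theorem 2.** Fix $\epsilon>0$, and let $\mathcal E$ be the event $\lambda_-\ge\epsilon\|J\|^2$. We must show that $\operatorname{Prob}(\mathcal E)\to0$. All the estimates above are uniform in $\eta$, so we may choose $\eta$ uniformly at random, independently of the disorder.

We claim that for each $\alpha>0$ there is an $\epsilon'>0$ such that, for all $n$ and all $t\le n_0$,
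$$\operatorname{Prob}\big(\mathcal E\text{ holds and }\rho_t\text{ is not }\epsilon'\text{–regular}\big)\le\alpha. \tag{I.1}$$
To prove this, introduce
$$\hat\rho=\sum_{(y,x)\in\text{layer }t}\|V(x)\|^2J(y)^\dagger J(y).$$

**(a)** The average of $J^\dagger J$ over layer $t$ is $\hat\rho/2$. For one of two fixed orthonormal outgoing spinors, $S_t\ge\frac12\operatorname{tr}\hat\rho$. So eq. (E.2) gives
$$\operatorname{Prob}(\|J\|^2<\epsilon_2\operatorname{tr}\hat\rho)\le C\epsilon_2^{3/4}.$$
Suppose that $\hat\rho$ has a unit eigenvector $k_0$ with eigenvalue below $\epsilon_1\operatorname{tr}\hat\rho$. On $\mathcal E$ we have $|Jk_0|^2\ge\epsilon\|J\|^2$. By Markov's inequality for $|Jk_0|^2$, the two events occur together with probability at most
$$C\epsilon_2^{3/4}+\frac{\epsilon_1}{\epsilon\,\epsilon_2}.$$

**(b)** Suppose instead that both eigenvalues of $\hat\rho$ are at least $\epsilon_1\operatorname{tr}\hat\rho$. Over the choice of $\eta$, each site has $v(x)^2<\epsilon_3\|V(x)\|^2$ with probability at most $2\epsilon_3$.

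Except with probability $4\epsilon_3/\epsilon_1$, such sites carry at most a fraction $\epsilon_1/2$ of $\operatorname{tr}\hat\rho$. In that case $\rho_t$ is $(\epsilon_1\epsilon_3/2)$–regular.

Choosing $\epsilon_2$, then $\epsilon_1$, then $\epsilon_3$ small enough proves eq. (I.1).

**(c)** Since $\kappa(t)\le1$, eq. (I.1) and Lemma 6 give
$$\limsup_{n\to\infty}\operatorname{Av}E[\kappa(t)\mathbf 1_{\mathcal E}]\le\alpha .$$
As $\alpha$ is arbitrary, Lemma 7 forces $\operatorname{Prob}(\mathcal E)\to0$. Thus $P\to1$ in probability. By eq. (B.3) and bounded convergence,
$$MC\to\mathcal M(1)=1-\ln2 .\qquad∎$$

The independent path approximation is therefore not exact for strong SO scattering in two dimensions. It gives a matrix of full rank and misses the limiting MC by more than a factor of two. The value $0.25$ seen in simulations is consistent with the bound (B.3), but it cannot be the limit at large distances.

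Theorem 2 holds at fixed field and gives no useful rate of convergence. It does not address the weak–field crossover described in ref. [2]. In three dimensions Theorem 1 still applies, but the sum $\sum1/t$ behind eq. (E.6) is replaced by a convergent one, and the saturation value remains open.
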